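\documentclass[pra,amsmath,amssymb,twocolumn]{revtex4}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\su}{\mathrm{su}}
\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\pf}{\medskip\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Mapping qudit operator algebras of every dimension onto finite geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subalgebras of su($2^N$) spanned by Pauli strings correspond to configurations in binary projective geometry and have been completely classified. We extend the classification to any number of qudits of any dimensions, prime, composite or mixed. A connected set of Weyl operators either reduces to copies of a qubit problem or, as soon as one commutation phase is not real, generates all the noncentral products of its members. We then allow only one Hamiltonian $e^{i\phi}W+{\rm h.c.}$ for each Weyl operator $W$, and determine the resulting Lie algebra for all phases in odd dimension and for generic phases in even dimension. For odd prime dimension $p$ and phases that are $p$-th roots of unity, the connected algebras are in 1:1 correspondence with the non-isotropic subspaces of PG($2N,p$). Criteria for universality, minimal numbers of generators and the Lie algebras of clock models on arbitrary graphs follow.
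\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between the Lie algebras of quantum control and finite geometry. For two qubits, Rau \cite{rau} placed the subalgebra su(2) $\times$ su(2) $\times$ u(1) of su(4) on the Fano plane, so(5) on the Desargues configuration, and su(4) on a diagram of fifteen points. For $N$ qubits the correspondence is now fully understood. Aguilar, Cichy, Eisert and Bittel classified the Lie algebras generated by Pauli strings \cite{aguilar}, and Cuypers derived the classification from the geometry of points and lines over the binary field \cite{cuypers,hall}; see also \cite{gargiulo}. Universality criteria and the least number of generators, $2N+1$ for $N\ge2$, are also known \cite{smith,smith2}. These works all treat two-level systems.

We remove that restriction. Theorem 1 classifies the Lie algebras generated by Weyl (generalized Pauli) operators for arbitrary dimensions $d_1,\ldots,d_N$. Qudits also raise a second question, because a Weyl operator is not Hermitian. It supplies two Hamiltonians, and a physical model usually contains just one combination of them. The Lie algebra then need not be spanned by Weyl operators at all. Theorem 2 classifies these algebras in every odd dimension, and Theorem 3 identifies them, in the prime case, with projective subspaces. Theorem 4 treats even dimension, where we must exclude finitely many phases for some of the generators.

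Section II fixes notation and recalls the qubit classification. Section III proves the four theorems, works out the geometry of two qutrits, and closes with the quantum clock model.

\section{Weyl Operators and Closed Sets}

Take $N$ qudits of dimensions $d_j\ge2$. Let $D$ be the product and $d$ the least common multiple of the $d_j$. On the $j$-th qudit, $X_j|k\rangle=|k+1\rangle$ and $Z_j|k\rangle=e^{2\pi ik/d_j}|k\rangle$. To each label $v=(a,b)$ in $P=\bigoplus_j\mathbb{Z}_{d_j}^2$ belongs a Weyl operator $W_v$, equal to $\prod_jX_j^{a_j}Z_j^{b_j}$ up to a phase. These operators are a basis of the $D\times D$ matrices. They obey $W_uW_v\propto W_{u+v}$, $W_v^\dagger\propto W_{-v}$ and
\begin{equation}
W_uW_v=e^{2\pi i\form uv}W_vW_u ,
\end{equation}
where $\form{(a,b)}{(a',b')}=\sum_j(b_ja'_j-a_jb'_j)/d_j$ modulo 1. This form is additive in each argument, alternating and nondegenerate. When all $d_j$ equal a prime $p$, it makes the projective space PG($2N-1,p$) a symplectic polar space, the familiar geometry of commuting operators \cite{saniga,planat}.

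The next definitions apply to any abelian group with an alternating form. Two labels are \emph{adjacent} if $\form uv\ne0$. The edge between them is \emph{real} if $2\form uv=0$, so that the operators anticommute, and \emph{complex} otherwise. A \emph{connected} set will always have at least two elements. A set $R$ of nonzero labels is \emph{closed} if $R=-R$ and
\begin{equation}
u,v\in R,\quad \form uv\neq0\quad\Longrightarrow\quad u+v\in R .
\end{equation}
The smallest closed set containing $S$ is written $\cl S$. It is connected if $S$ is, since $u+v$ is adjacent to $u$, and $-u$ has the same neighbours as $u$.

For a closed $R\subset P$, let $\g(R)$ consist of the anti-Hermitian elements in the complex span of the $W_v$, $v\in R$. We call these the \emph{Weyl subalgebras} of su($D$). For $S\subset P\setminus\{0\}$, the operators $i(W_v+W_v^\dagger)$ and $W_v-W_v^\dagger$ with $v\in S$ generate $\g(\cl S)$. A real subalgebra of su($D$) is the anti-Hermitian part of its complex span, so we may compute with complex coefficients.

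It suffices to treat connected $S$. Closures of different components are orthogonal, so their union is closed. Each element in the closure of a connected set has a neighbour there, and so lies in the closure of no other component. Thus $\g(\cl S)$ is the direct sum of the algebras of the connected components and an abelian algebra from the isolated labels. We write direct sums with $\times$, and repeated summands as powers.

Let $A$ be the group generated by a connected set $S$. Its \emph{radical} $K$ is the subgroup orthogonal to all of $A$. The set $A^\circ=A\setminus K$ is closed and contains $S$, so
\begin{equation}
\cl S\subset A^\circ .
\end{equation}
It is also connected, because a group is never the union of two proper subgroups. For $A\subset P$, the $W_v$ with $v\in A$ span a twisted group algebra $\mathcal A$, whose structure is standard (see Sec.\ 2 of \cite{han}). Its centre is spanned by the $W_v$ with $v\in K$, and $[\mathcal A,\mathcal A]$ by those with $v\in A^\circ$. It is a sum of $|K|$ full matrix algebras of a common size $m$. Hence
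\begin{equation}
\g(A^\circ)\cong\su(m)^{|K|},\qquad m^2=|A|/|K| .
\label{full}
\end{equation}

For qubits, $\cl S$ is often much smaller than $A^\circ$. The ten points of the Desargues configuration, for instance, generate the whole two-qubit label group. The classification \cite{aguilar,cuypers} states that a connected set of Pauli strings generates a sum of copies of one of so($n$), so($2^n$), sp($2^n$) or su($2^n$), for some $n$. An efficient algorithm for finding the type is given in \cite{cuypers}.

\section{$N$ Qudits, the Algebra and Subalgebras of su($D$)}

Two lines of mathematical work come close to our first theorem. Brown and Humphries showed that, over a field with more than two elements, the transvections along a connected spanning set act transitively on the vectors outside the radical \cite{brown}. This implies part (a) below when $A$ is a vector space over $\mathbb{F}_p$, $p$ odd. Closed sets were studied as ``finite root systems'' by Han, Lu and Yu, who listed the associated gradings of simple Lie algebras using a classification of maximal abelian groups of automorphisms \cite{han}, and as ``skew root systems'' in \cite{han2}. That list bears on the case $K=0$. The argument below is elementary and allows any abelian group and any radical. We need this generality for composite and mixed dimensions, and again in Sec.\ III C, where the group can be infinite.

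\subsection{The Weyl subalgebras and the effect of one complex edge}

\stmt{Theorem 1} \emph{Let $A$ be an abelian group with an alternating form, generated by a connected set $S$, and let $R=\cl S$.}

\emph{(a) If $S$ has a complex edge, then $R=A^\circ$. For $A\subset P$, the Lie algebra is $\su(m)^{|K|}$.}

\emph{(b) Otherwise $2A\subset K$, and $R$ is the full preimage of the closure of the image of $S$ in the binary space $A/2A$. For $A\subset P$, the Lie algebra is a sum of $|2A|$ copies of the qubit Pauli Lie algebra of that image.}

\medskip\noindent\textit{Proof of (a).} There are three steps.

\emph{Step 1. Any $x,y\in R$ with $\form xy=0$ have a common neighbour in $R$.} Suppose $x,t,t',y'$ were a shortest path of length three in $R$. Then $t+t'\in R$ would be adjacent to both $x$ and $y'$, which is impossible. So the connected graph on $R$ has diameter at most two.

\emph{Step 2. If $x,y\in R$, $2x\notin K$ and $x+y\notin K$, then $x+y\in R$.} Suppose not. Then $\form xy=0$. Consider the additive map
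\begin{equation}
f(z)=\bigl(\form xz,\ \form yz,\ -\form{x+y}z\bigr),
\end{equation}
whose entries sum to zero. If all three entries were nonzero for some $z\in R$, closure would put $z+x$, then $z+x+y$, and then $(z+x+y)-z$ in $R$. So for each $z\in R$, either $f(z)=0$ or exactly one entry $f_i(z)$ vanishes. We say that $z$ has type 0 or type $i$ accordingly.

Let $z,w\in R$ be adjacent, of different nonzero types $i,j$, and let $k$ be the third index. Both $z+w$ and $z-w$ lie in $R$ and have nonzero entries in places $i$ and $j$. Therefore $f_k(z)\pm f_k(w)=0$, and $2f_k(z)=0$. As $f_i(z)=0$, we have shown:
\begin{quote}
($*$) If $z,w\in R$ are adjacent and have different nonzero types, then $2f(z)=0$.
\end{quote}

Since $2x\notin K$ and $R$ generates $A$, some $z\in R$ has $2f(z)\neq0$. Let $i$ be its type. None of $x$, $y$, $x+y$ lies in $K$, so some $w\in R$ has $f_i(w)\ne0$. Its type is neither 0 nor $i$. By ($*$), $z$ and $w$ are not adjacent, so they have a common neighbour $t\in R$. By ($*$) again, $t$ has type 0 or $i$. Now $t$ and $t+z$ both lie in $R$, are adjacent to $w$, and have type 0 or $i$. Hence $2f(t)=2f(t+z)=0$. This contradicts $2f(z)\ne0$.

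\emph{Step 3. Every $v\in A^\circ$ lies in $R$.} Let $R'=\{x\in R:2x\notin K\}$. It contains the ends of the complex edge, and $R'=-R'$. If $x\in R'$ and $y\in R\setminus R'$, then $2(x+y)\notin K$, so $x+y\in R'$ by Step 2. It follows that $R'$ generates $A$. We can therefore write
\begin{equation}
v=y+x_1+\cdots+x_n,\qquad y\in R,\quad x_j\in R',
\end{equation}
with $n$ as small as possible.

Suppose $n\geq1$. By Step 2 and minimality, $y+x_j\in K$ for every $j$. Then $y\in R'$, and $n\ge2$ because $v\notin K$. Modulo $K$ we have $x_1+x_2\equiv2x_1\not\equiv0$, so $x_1+x_2\in R$ by Step 2. But then $v=(x_1+x_2)+y+x_3+\cdots+x_n$ is a shorter expression. Hence $n=0$. The Lie algebra is given by Eq.\ (\ref{full}).

\medskip\noindent\textit{Proof of (b).} Twice the form vanishes on $S$, hence on $A$, so $2A\subset K$. Fix $a\in R$ and consider those $x\in R$ for which $x+2ja\in R$ for all integers $j$. Any neighbour of $a$ has this property. If $x$ has it and $y\in R$ is adjacent to $x$, then $y+(x+2ja)$ lies in $R$ and is adjacent to $-x$, so $y$ has it too. By connectedness, every element of $R$ has it. Thus $R+2A=R$. Images and preimages of the closed sets in question under $A\to A/2A$ are closed, which gives the description of $R$.

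For $A\subset P$, the $W_r$ with $r\in2A$ span a central subalgebra of $\mathcal A$ with $|2A|$ minimal projections $e$. Since $R+2A=R$, the algebra $\g(R)$ is the direct sum of the $e\g(R)$. Each $e\mathcal A$ is spanned by one operator $eW_v$ from each coset of $2A$, and a dimension count shows that these are a basis. As $eW_v^2\propto e$, each can be rescaled to a Hermitian involution.

Choose a basis $v_1,\ldots,v_n$ of $A/2A$. Then $e\mathcal A$ is the $2^n$-dimensional algebra generated by $n$ Hermitian involutions that commute or anticommute as the form prescribes. The Pauli strings $\sigma_x^{(j)}\prod_k\sigma_z^{(k)}$, with the product over those $k<j$ for which $v_k$ is adjacent to $v_j$, generate the same algebra. This identifies every $e\g(R)$ with the Lie algebra of the Pauli strings labelled by the image of $S$. \done

In case (a) we have $m\ge3$, so the Lie algebra has at least $8/9$ of the dimension of $\mathcal A$. The Desargues algebra so(5), the larger free-fermion algebras and the other orthogonal and symplectic families therefore arise only from real commutation phases. One complex edge, anywhere in the graph, removes them all.

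If every $d_j$ is an odd prime $p$, all edges are complex. Call a subspace \emph{non-isotropic} if the form does not vanish identically on it. The connected Weyl subalgebras are then in 1:1 correspondence with the non-isotropic subspaces of PG($2N-1,p$). A subspace of vector dimension $2k+l$ with radical of dimension $l$ gives $\su(p^k)^{p^l}$.

\subsection{The full su($D$) algebra and its smallest generating sets}

Let $r$ be the largest number of the $d_j$ that are divisible by one and the same prime.

\stmt{Corollary} \emph{Suppose that some $d_j>2$. A set $S\subset P\setminus\{0\}$ generates $\su(D)$ if and only if it is connected and generates the group $P$. The smallest such sets have $2r$ elements.}

\pf The set must generate $P$, and it must be connected because su($D$) is simple. Conversely, if $A=P$ then $K=0$ and $2A\ne0$, so Theorem 1(a) applies.

For some prime $p$, the space $P/pP$ has dimension $2r$, so $2r$ labels are needed. By the Chinese remainder theorem, the system can be regrouped into $r$ qudits with the same Weyl operators up to phases. For these qudits, the $2r$ operators
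\begin{equation}
Z_1,\ X_1,\ Z_1Z_2^\dagger,\ X_2,\ \ldots,\ Z_{r-1}Z_r^\dagger,\ X_r
\label{path}
\end{equation}
form a path, and their labels generate $P$. \done

Thus $N$ qudits of equal dimension $d\ge3$ need exactly $2N$ Weyl operators, against $2N+1$ for $N\geq2$ qubits \cite{smith}.

\subsection{Single Hamiltonians in odd dimension and parity}

We now admit just one Hamiltonian for each generator,
\begin{equation}
H_n=U_n+U_n^\dagger,\qquad U_n=z_nW_{v_n},\quad |z_n|=1 .
\end{equation}
The labels $v_n$ are nonzero and may be repeated. Let $\h$ be the real Lie algebra generated by the $iH_n$, and $L$ its complex span. Different components of the graph generate commuting algebras, so we again take the set $S$ of labels to be connected, and define $A$, $K$ and $m$ from it as before.

The difficulty is that a commutator of two such Hamiltonians mixes the labels $u+v$ and $u-v$. To separate them we first study one pair, in any dimension. Let $U,V$ be Weyl operators times phases, with $UV=qVU$ and $q\neq1$. Choose $\kappa$ with $\kappa^2=q$, and put
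\begin{align}
T_{j,l}&=\kappa^{-jl}U^jV^l,\qquad C_{j,l}=T_{j,l}+T_{-j,-l},\nonumber\\
E_{j,l}&=C_{j,l}-(-1)^{j+l}C_{j,-l}.
\end{align}
Let $\gamma_l=\kappa^l-\kappa^{-l}$, which vanishes exactly when $q^l=1$. The product rule of the sine algebra \cite{fairlie}, $T_{j,l}T_{j',l'}=\kappa^{jl'-lj'}T_{j+j',l+l'}$, gives
\begin{align}
[C_{1,0},E_{j,l}]&=\gamma_l\,(E_{j+1,l}-E_{j-1,l}),\label{rec1}\\
[C_{0,1},E_{j,l}]&=-\gamma_j\,(E_{j,l+1}-E_{j,l-1}).\label{rec2}
\end{align}

\stmt{Lemma} \emph{Suppose $U+U^\dagger$ and $V+V^\dagger$ lie in $L$.}

\emph{(i) $E_{j,1}\in L$ for all $j$.}

\emph{(ii) If $q\neq-1$, then $U^j+U^{-j}\in L$ for all odd $j$ with $q^j\ne1$.}

\emph{(iii) If $d$ is odd and $\kappa$ is chosen with $\kappa^d=1$, then $C_{1,1}\in L$.}

\pf We have $E_{0,1}=2C_{0,1}$ and $\gamma_1E_{1,1}=[C_{1,0},C_{0,1}]$. Equation (\ref{rec1}) with $l=1$ then gives (i) by induction in both directions.

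Since $E_{1,0}=2C_{1,0}$, Eq.\ (\ref{rec2}) with $j=l=1$ gives $E_{1,2}\in L$. Also $E_{0,2}=0$. If $q\neq-1$, then $\gamma_2\ne0$, and Eq.\ (\ref{rec1}) gives $E_{j,2}\in L$ for all $j$. Equation (\ref{rec2}) with $l=1$ now gives $E_{j,0}\in L$ whenever $\gamma_j\neq0$. For odd $j$ this is (ii).

For (iii), note that $U^d=\lambda$ and $V^d=\mu$ are scalars and that $T_{j+d,l}=\lambda T_{j,l}$. Because $d$ is odd,
\begin{align}
E_{1+d,1}+E_{1-d,1}&=(\lambda+\lambda^{-1})(C_{1,1}+C_{1,-1}),\label{odd1}\\
E_{d,1}&=(\lambda-\lambda^{-1})(V-V^\dagger).\label{odd2}
\end{align}
If $\lambda\ne\pm i$, combine Eq.\ (\ref{odd1}) with $E_{1,1}=C_{1,1}-C_{1,-1}$. If $\mu\neq\pm i$, exchange $U$ with $V$ and $\kappa$ with $\kappa^{-1}$, which leaves $C_{1,1}$ unchanged. In the remaining case, Eq.\ (\ref{odd2}) and its exchanged form put $U,U^\dagger,V,V^\dagger$ in $L$. Then $[U,V]$ and $[U^\dagger,V^\dagger]$ are nonzero multiples of $T_{1,1}$ and $T_{-1,-1}$. \done

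Let $d$ be odd for the rest of this subsection. With the symmetric choice of phases \cite{gross},
\begin{equation}
W_uW_v=\kappa(u,v)W_{u+v},\qquad W_v^\dagger=W_{-v},
\end{equation}
where $\kappa(u,v)$ is the $d$-th root of unity whose square is $e^{2\pi i\form uv}$. The parity operator $\Pi|k\rangle=|{-k}\rangle$, acting on all the qudits, satisfies $\Pi W_v\Pi=W_{-v}$. Its translates $W_w\Pi W_w^\dagger$ are the \emph{phase-point operators} of the discrete Wigner function \cite{wootters,gross}.

We make the phase of a generator part of its label. For $x=(v,z)$ in the abelian group $P\times{\rm U}(1)$, written additively, set
\begin{equation}
T_x=zW_v,\qquad C_x=T_x+T_{-x},
\end{equation}
and let the form depend on $v$ alone. Then $H_n=C_{x_n}$ with $x_n=(v_n,z_n)$. Let $M$ be the group generated by the $x_n$. Its radical is the preimage of $K$.

\stmt{Theorem 2} \emph{Let all $d_j$ be odd, the generators connected and the phases arbitrary. Then $\h$ is the real span of the $iC_x$ with $x\in M^\circ$. If no phase-point operator commutes with all the $H_n$, then $\h=\g(A^\circ)\cong\su(m)^{|K|}$. Otherwise}
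\begin{equation}
\h\cong\su(\tfrac{m+1}2)\times\su(\tfrac{m-1}2)\times{\rm u}(1)\times\su(m)^{(|K|-1)/2}.
\label{folded}
\end{equation}

\pf For adjacent $x,y$, put $U=T_x$ and $V=T_y$ in the Lemma. Then $C_{1,1}=C_{x+y}$. By part (iii), the set of $x\in M^\circ$ with $C_x\in L$ is closed. All edges are complex, so this set is the whole of $M^\circ$ by Theorem 1(a). Conversely, with $\kappa=\kappa(x,y)$,
\begin{equation}
[C_x,C_y]=(\kappa-\kappa^{-1})(C_{x+y}-C_{x-y}),
\end{equation}
so these $iC_x$ span a real Lie algebra. This proves the first statement.

Let $\Phi=\{z:(0,z)\in M\}$. Suppose first that $\Phi$ contains a nonreal $z$. For $x\in M^\circ$, both $T_x+T_{-x}$ and $zT_x+\bar zT_{-x}$ lie in $L$, so $T_x\in L$. Hence $\h=\g(A^\circ)$. No phase-point operator commutes with this algebra, since each sends $W_v$ to a multiple of $W_{-v}$, and $v\ne-v$.

Suppose next that $\Phi\subset\{\pm1\}$. Then $(v,z)\mapsto z^2$ defines a character of $A$. As $|A|$ is odd, it is the square of a character $\psi$. Extending $\psi$ to $P$, we can write $\psi(v)=e^{2\pi i\form wv}$ for some $w\in P$. Thus $T_x=\pm W_wW_vW_w^\dagger$ for all $x=(v,z)\in M$, and $W_w\Pi W_w^\dagger$ commutes with every $H_n$. After conjugating by $W_w^\dagger$ we may take $w=0$. Then $\h$ is spanned by the $i(W_v+W_{-v})$ with $v\in A^\circ$, and so is the centralizer of $\Pi$ in $\g(A^\circ)$.

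The blocks of $\mathcal A$ are labelled by the characters $\chi$ of $K$, with projections $e_\chi=|K|^{-1}\sum_{u\in K}\overline{\chi(u)}W_u$. Conjugation by $\Pi$ exchanges the blocks $\chi$ and $\bar\chi$. Since $|K|$ is odd, the nontrivial characters form $(|K|-1)/2$ pairs, and each pair contributes one su($m$).

The remaining block has the basis $e_1W_v$, $v\in A/K$. Conjugation by $\Pi$ permutes this basis with just one fixed element, so it has trace 1 as a linear map. Being an involutive $*$-automorphism of the $m\times m$ matrices, it is conjugation by a Hermitian unitary matrix. If that matrix has eigenvalues $\pm1$ with multiplicities $m_\pm$, the trace is $(m_+-m_-)^2$. So the multiplicities are $(m\pm1)/2$, which gives the first three factors in Eq.\ (\ref{folded}). \done

In odd dimension, therefore, the $iH_n$ generate su($D$) exactly when their labels are connected and generate $P$, and no phase-point operator commutes with them all. The last condition holds as soon as one $z_n^{2d}\neq1$, because $dx_n=(0,z_n^d)$.

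\subsection{The geometry PG($2N,p$) and the plane of thirteen points}

Let every $d_j$ be an odd prime $p$, and let the phases be $p$-th roots of unity. The extended labels $x$ then form the vector space $\mathbb{F}_p^{2N+1}$. Its projective geometry has a distinguished point $o$, which belongs to the multiples of the unit operator. An extra coordinate plays a similar part for qubits in \cite{cuypers}. For a non-isotropic subspace $M$, let $\h(M)$ be the real span of the $iC_x$ with $x\in M^\circ$.

\stmt{Theorem 3} \emph{The map $M\mapsto\h(M)$ is a bijection from the non-isotropic subspaces of ${\rm PG}(2N,p)$ onto the Lie algebras generated by connected sets of the $iC_x$. It preserves inclusion in both directions. The algebra is given by Eq.\ (\ref{full}) if $M$ contains $o$, and by Eq.\ (\ref{folded}) if not. The least number of these Hamiltonians that generate $\su(p^N)$ is $2N+1$.}

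\pf By Theorem 2, a connected set with span $M$ generates $\h(M)$, and $M^\circ$ is itself such a set. The group $\Phi$ consists of all $p$-th roots of unity if $o\in M$ and is trivial otherwise. This gives the two types.

Next, $iC_x\in\h(M)$ only if $x\in M^\circ$. Indeed, if $x=(v,z)$, linear independence of the Weyl operators forces $v\in A^\circ$. When $o\in M$, this already gives $x\in M^\circ$. Otherwise $M$ contains a unique $x'=(v,z')$, and $C_x$ must be a real multiple of $C_{x'}$. So $z/z'$ is a real $p$-th root of unity, and $x=x'$.

Since $M^\circ$ spans $M$, the inclusion $\h(M)\subset\h(M')$ implies $M\subset M'$. The converse is clear. Finally, su($p^N$) corresponds to the whole space, so it needs $2N+1$ generators. The list (\ref{path}) together with $e^{2\pi i/p}Z_1$ attains this number. \done

For qutrits a projective point is a pair $\pm x$, so each point is exactly one Hamiltonian. Table I lists all the connected algebras for two qutrits. To obtain the counts, project from $o$ onto PG(3,3), whose non-isotropic subspaces are 90 lines, 40 planes and the whole space. Above each subspace of vector dimension $k$ lie one subspace through $o$ and $3^k$ subspaces missing $o$.

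\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Subspace & Number & Lie algebra & Dim.\\ \hline\hline
line missing $o$ & 810 & su(2) $\times$ u(1) & 4\\ \hline
plane through $o$ & 90 & su(3) & 8\\ \hline
plane missing $o$ & 1080 & su(3) $\times$ su(2) $\times$ u(1) & 12\\ \hline
solid through $o$ & 40 & su(3)$^3$ & 24\\ \hline
solid missing $o$ & 81 & su(5) $\times$ su(4) $\times$ u(1) & 40\\ \hline
PG(4,3) & 1 & su(9) & 80\\ \hline
\end{tabular}
\end{center}
\caption{The non-isotropic subspaces of PG(4,3) and their two-qutrit Lie algebras.}
\end{table}

A plane missing $o$ is the qutrit counterpart of the Fano diagram in \cite{rau}. It has thirteen points and thirteen lines, and is the design 2-(13,4,1). One point, the radical, commutes with the other twelve, which span su(3) $\times$ su(2) $\times$ u(1). The four lines through that point carry commuting operators, like the three bisectors of the Fano diagram. Each of the other nine lines is an su(2) $\times$ u(1), in place of the four su(2) lines there. The 81 solids missing $o$ correspond to the 81 phase-point operators.

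\subsection{Single Hamiltonians in even dimension and detuned phases}

Theorem 2 does not extend as it stands to even $d$. If the four levels of a qudit are read as the two-qubit states $00,01,11,10$, then $Z+Z^\dagger=\sigma_z+\tau_z$ and $X+X^\dagger=\sigma_x+\tau_x$. These generate only su(2). This is the known reduction of the four-state clock model to two Ising models \cite{suzuki}.

Such a collapse requires special phases. Call a generator \emph{detuned} if the scalar $U_n^d$ is not $\pm1$. This excludes only $2d$ values of $z_n$.

\stmt{Theorem 4} \emph{Let $d$ be even and the generators connected. Delete the real edges, and suppose that each remaining component either is a single detuned generator or contains two detuned generators joined by a complex edge. Then $\h=\g(\cl S)$, as classified in Theorem 1. In particular, this holds whenever all the generators are detuned.}

\pf It suffices to show that every $U_n$ lies in $L$, for then so does $U_n^\dagger$.

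Let $U,V$ be detuned generators on a complex edge, with $U^d=\lambda$. Part (ii) of the Lemma with $j=d+1$ gives $\lambda U+\lambda^{-1}U^\dagger\in L$. Since $\lambda\neq\lambda^{-1}$, we get $U\in L$. Likewise $V\in L$.

Whenever both ends $U,V$ of a complex edge lie in $L$, so does $U^2\propto[UV,UV^\dagger]$, and similarly $V^2$. Now let $U$ be a generator with $U,U^2\in L$, and let $V$ be any generator joined to it by a complex edge. Then
\begin{align}
[U,[U,C_{0,1}]]&=\gamma_1^2\,(T_{2,1}+T_{2,-1}),\nonumber\\
[U^2,C_{0,1}]&=\gamma_2\,(T_{2,1}-T_{2,-1}).
\end{align}
Hence $T_{2,1}\in L$, and two commutators with $U^\dagger$ give $V\in L$. By induction, the whole component lies in $L$.

It remains to treat a detuned generator $U$ whose edges are all real. Put $H=U+U^\dagger$ and $Y=H^2=U^2+U^{-2}+2$. Any eigenvalues $\alpha,\beta$ of $U$, equal or not, satisfy $(\alpha\beta)^d=\lambda^2\neq1$. As $d$ is even, $\alpha^2\beta^2\ne1$. In particular $\alpha^2\neq-1$, so $H$ is invertible. Moreover $\alpha^2+\alpha^{-2}=\beta^2+\beta^{-2}$ forces $\alpha^2=\beta^2$, so $U^2$ is a polynomial in $Y$. Therefore $U=(1+U^{-2})^{-1}H=\varphi(Y)H$ for some polynomial $\varphi$.

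Take a neighbour $V$ of $U$. Either $V$ lies in a component already treated, and we put $B=V$, or $V$ is detuned with only real edges, and we put $B=V+V^\dagger$. In both cases $B$ lies in $L$, is invertible and anticommutes with $U$. From $[H,[H,Y^kB]]=4Y^{k+1}B$ we get $\varphi(Y)B\in L$, and hence
\begin{equation}
[\varphi(Y)B,H]=2BU\in L .
\end{equation}
Since $[B,B^kU]=2B^{k+1}U$, all $B^kU$ with $k\ge1$ lie in $L$. The unit operator is a combination of positive powers of the invertible matrix $B$, so $U\in L$. \done

One detuned generator is not enough. For a single qudit of even dimension $d\geq4$, the matrices $zZ+\bar zZ^\dagger$ and $X+X^\dagger$ are symmetric and anticommute with $X^{d/2}Z^{d/2}$. They preserve the bilinear form given by that matrix, and so do not generate su($d$) for any $z$. We have not classified the single-Hamiltonian algebras in even dimension outside the hypothesis of Theorem 4.

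Theorems 2 and 4 also strengthen the Corollary. For any dimensions, not all equal to 2, the list (\ref{path}) with generic phases gives $2r$ Hamiltonians that generate su($D$). No smaller set of Hamiltonians $zW_v+{\rm h.c.}$ does so.

\subsection{The clock model on an arbitrary graph}

A familiar many-body system is built from exactly these operators. The quantum clock model, with the chiral angles of Ostlund and Huse \cite{ostlund}, has the terms
\begin{equation}
e^{i\phi_j}X_j+{\rm h.c.},\qquad e^{i\theta_{jk}}Z_jZ_k^\dagger+{\rm h.c.}
\end{equation}
on the sites and bonds of a connected graph with $N\ge2$ sites. For $d=2$ this is the transverse-field Ising model, and the Lie algebra generated by its terms depends on the shape of the graph \cite{kokcu}.

Let $d\ge3$. The generators are connected and all their edges are complex. The group $A$ consists of the labels with $\sum_jb_j=0$, and $K$ is generated by the label of the conserved charge $\prod_jX_j$. So $|A|=d^{2N-1}$, $|K|=d$ and $m=d^{N-1}$.

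For odd $d$ and vanishing angles, $\Pi$ commutes with every term, and Theorem 2 gives
\begin{equation}
\su(\tfrac{m+1}2)\times\su(\tfrac{m-1}2)\times{\rm u}(1)\times\su(m)^{(d-1)/2}
\end{equation}
on every connected graph. If any one angle is not a multiple of $\pi/d$, the algebra grows to $\su(d^{N-1})^d$, which is independent control of all the charge sectors. For even $d\ge4$, Theorem 4 gives the same algebra $\su(d^{N-1})^d$ as soon as one site and one bond at that site have such angles.

The smallest case is the three-state Potts model on two sites, with $d=3$ and vanishing angles. Its three terms are three points of PG(4,3), and the subspace that they span is the plane of thirteen points in Sec.\ III D.

\begin{thebibliography}{99}
\bibitem{rau} A. R. P. Rau, Phys. Rev. A \textbf{79}, 042323 (2009), arXiv:0808.0598.
\bibitem{aguilar} G. Aguilar, S. Cichy, J. Eisert, and L. Bittel, ``Full classification of Pauli Lie algebras,'' arXiv:2408.00081.
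\bibitem{cuypers} H. Cuypers, ``Dynamical Lie algebras generated by Pauli strings and quadratic spaces over $\mathbb{F}_2$,'' arXiv:2603.08373.
\bibitem{hall} J. I. Hall, Proc. London Math. Soc. (3) \textbf{58}, 89 (1989).
\bibitem{gargiulo} R. Gargiulo, P. Herringer, and R. Zeier, ``From Pauli strings to quantum dynamics: A unified characterization,'' arXiv:2606.09773.
\bibitem{smith} I. D. Smith, M. Cautr\`es, D. T. Stephen, and H. Poulsen Nautrup, ``Optimally generating $\mathfrak{su}(2^N)$ using Pauli strings,'' arXiv:2408.03294.
\bibitem{smith2} I. D. Smith, H. J. Briegel, and H. Poulsen Nautrup, ``Necessary and sufficient conditions for universal gates with Pauli strings and beyond,'' arXiv:2606.12096.
\bibitem{saniga} M. Saniga and M. Planat, Adv. Stud. Theor. Phys. \textbf{1}, 1 (2007).
\bibitem{planat} M. Planat and M. Saniga, ``On the Pauli graphs of $N$-qudits,'' arXiv:quant-ph/0701211.
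\bibitem{han} G. Han, K. Lu, and J. Yu, ``Fine gradings of complex simple Lie algebras and finite root systems,'' arXiv:1410.7945.
\bibitem{brown} R. Brown and S. P. Humphries, Proc. London Math. Soc. (3) \textbf{52}, 517 (1986).
\bibitem{han2} G. Han, K. Lu, and Y. Liu, ``Multiplicity free gradings on semisimple Lie and Jordan algebras and skew root systems,'' arXiv:1611.03943.
\bibitem{fairlie} D. B. Fairlie, P. Fletcher, and C. K. Zachos, Phys. Lett. B \textbf{218}, 203 (1989).
\bibitem{gross} D. Gross, J. Math. Phys. \textbf{47}, 122107 (2006).
\bibitem{wootters} W. K. Wootters, Ann. Phys. (N.Y.) \textbf{176}, 1 (1987).
\bibitem{suzuki} M. Suzuki, Prog. Theor. Phys. \textbf{37}, 770 (1967).
\bibitem{ostlund} S. Ostlund, Phys. Rev. B \textbf{24}, 398 (1981); D. A. Huse, Phys. Rev. B \textbf{24}, 5180 (1981).
\bibitem{kokcu} E. K\"okc\"u, R. Wiersema, A. F. Kemper, and B. N. Bakalov, ``Classification of dynamical Lie algebras generated by spin interactions on undirected graphs,'' arXiv:2409.19797.
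\end{thebibliography}

\end{document}
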